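\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\off}{\operatorname{off}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\J}{{\mathbf J}}
\newcommand{\tr}{^{\top}}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}

\title[The number of integral graphs]
{The number of integral graphs and exact completion of sign matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that at least $\exp(cn^2/\log^5n)$ non-isomorphic graphs on $n$ vertices have only integer eigenvalues. This determines the logarithm of their number up to a polylogarithmic factor. We also show that almost every graph on $n$ vertices is an induced subgraph of a connected integral graph on $O(n\log^5n)$ vertices. Both results rest on a method for making $m$ almost orthogonal sign vectors exactly orthogonal by appending $O(m\log^5m)$ coordinates.
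\end{abstract}

\maketitle

\section{Introduction}

This paper gives a lower bound for the number of integral graphs, that is, of simple graphs whose adjacency eigenvalues are all integers. The bound shows that these graphs are far more numerous than the known algebraic families suggest. In fact a random graph can be made integral by adding vertices, and its order need only grow by a polylogarithmic factor.

Let $I(n)$ be the number of isomorphism classes of integral graphs on $n$ vertices. Logarithms are to base $2$, and $\|\cdot\|$ is the operator norm. The few standard facts that we use are collected in \S\ref{background}.

\begin{theo}\label{count}
There is a constant $c>0$ such that, for all sufficiently large $n$,
$$I(n)\ \ge\ 2^{\,cn^2/\log^5n}\,.$$
If $n$ is a power of $4$, this many graphs can be found which are connected, bipartite and $n/4$-regular, and which all have the same spectrum, with five distinct eigenvalues.
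\end{theo}

Since there are only $2^{\binom n2}$ graphs on $n$ labelled vertices, it follows that
$$\log I(n)=n^{2-o(1)}\,.$$
Regularity gives the same estimate for the other usual matrices of a graph:

\begin{cor}\label{laplace}
For all sufficiently large $n$, at least $2^{cn^2/\log^5n}$ non-isomorphic graphs on $n$ vertices have integral adjacency, Laplacian and signless Laplacian spectra simultaneously.
\end{cor}

Our second result says that integrality places almost no restriction on induced subgraphs of nearly linear size. The \emph{signed adjacency matrix} $A_G$ of a graph $G$ has entries $+1$ at edges, $-1$ at non-edges, and $0$ on the diagonal.

\begin{theo}\label{universal}
There is a constant $C$ such that, for all sufficiently large $n$, every graph $G$ on $n$ vertices with $\|A_G\|\le\sqrt n\,\log n$ is an induced subgraph of a connected integral graph with at most $Cn\log^5n$ vertices and at most seven distinct eigenvalues.
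\end{theo}

By the theorem of F\"uredi and Koml\'os \cite{FK}, the proportion of labelled graphs with $\|A_G\|\le 3\sqrt n$ tends to $1$. So Theorem \ref{universal} applies to almost all graphs.

We now place these statements among the earlier results. Harary and Schwenk \cite{HS} asked in 1974 which graphs are integral; see \cite{BCRSS} for a survey of the families and classifications that followed. The counting problem was taken up by Ahmadi, Alon, Blake and Shparlinski \cite{AABS}. They proved that the proportion of labelled graphs which are integral is $2^{-\Omega(n)}$, and noted that Cayley graphs of $\Z_2^k$ give $2^{\Omega(n)}$ integral graphs. Costello and Williams \cite{CW} reduced the upper bound for the proportion to $2^{-\Omega(n^{3/2})}$. In the other direction, the strongly regular graphs of Latin squares (see \cite{vLW}) give $2^{\Omega(n\log n)}$ examples. For embeddings, Sidon sets place every graph inside a Cayley graph of $\Z_2^k$ with $O(n^2)$ vertices, in the manner of Babai and S\'os \cite{BS}, and such Cayley graphs are integral.

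The work closest to ours concerns partial Hadamard matrices. A \emph{sign matrix} is a matrix with entries $\pm1$, and it is \emph{partial Hadamard} if its rows are pairwise orthogonal. Let $P(m,k)$ be the number of $m\times k$ partial Hadamard matrices. De Launey and Levin \cite{dLL} found the asymptotics of $P(m,k)$ by Fourier analysis for $k\ge m^{12+\varepsilon}$ divisible by $4$. The range was extended by Canfield, and then by Davis \cite{Da} to $k\gg m^3$. Kuperberg, Lovett and Peled \cite{KLP} developed a general Fourier method for counting structures of this kind. Combined with the elementary construction in \S\ref{s-count}, the cubic range gives $\log I(n)=\Omega(n^{4/3})$. To reach the exponent $2$ we need $k$ nearly linear in $m$.

We reach that range by a direct construction. Call a square matrix \emph{hollow} if it is symmetric with zero diagonal. A hollow $m\times m$ matrix $E$ is \emph{$k$-realizable} if there is an $m\times k$ sign matrix $X$ with
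$$XX\tr=kI+E\,.$$

\begin{theo}\label{realize}
There is a constant $C_0$ with the following property. Let $m\ge2$ be a power of $2$, and let $E$ be a hollow $m\times m$ matrix whose entries are integers divisible by $8$, with $\|E\|\le m\log^3m$. Then $E$ is $k$-realizable for every multiple $k$ of $m$ with $k\ge C_0\,m\log^5m$.
\end{theo}

Thus $m$ sign vectors whose Gram matrix is a multiple of the identity minus such an $E$ can be extended to exactly orthogonal ones. Applying this to random vectors gives:

\begin{cor}\label{hadamard}
There is a constant $C$ such that, for all powers of two $m\ge2$ and $k$,
$$\log P(m,k)\ \ge\ mk\left(1-\frac{Cm\log^5m}{k}-\frac{C}{\log m}\right)$$
whenever the right side is positive.
\end{cor}

In particular $\log P(m,k)\sim mk$ when $m\to\infty$ and $k/(m\log^5m)\to\infty$ through powers of two. This is much less precise than the formulas of \cite{dLL,Da}, but it holds in a much wider range.

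There are $\binom m2$ inner products to prescribe in Theorem \ref{realize} and only about $m$ columns, so each column must serve many of them. We split the rows into two halves and fill the upper half with Hadamard matrices. The inner products between the halves then depend linearly on the lower half, and can be prescribed exactly (\S\ref{s-block}). This creates a new error, but only inside the lower half. Repeating the step on smaller and smaller diagonal blocks pushes the error onto the diagonal, where it vanishes. The scheme of confining an error to ever smaller sets follows the idea of iterative absorption in design theory \cite{GKLO}.

Two things make the iteration work. First, by spreading each coefficient at random over many columns, we make the new error much smaller than the one removed (Lemma \ref{encode}). Second, a small block cannot absorb an error of the original size in columns of its own, so we let the blocks share columns (Lemma \ref{share}). The proof also uses randomized rounding \cite{RT} and the flattening of vectors by a randomly signed Hadamard transform \cite{AC}.

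Two questions remain. We do not determine the exact order of $\log I(n)$. In particular we do not know whether it is $o(n^2)$, and we do not improve the upper bound of \cite{CW}. We also do not know whether Theorem \ref{universal} holds for every graph, with no condition on $\|A_G\|$.

\section{Background}\label{background}

We write $\off M$ for the square matrix $M$ with its diagonal replaced by zeros, and $\|M\|_{\max}$ for the largest absolute value of an entry. If $M$ is positive semidefinite, then $\|\off M\|\le\|M\|$. The all-ones column and square matrix of order $r$ are $\one_r$ and $\J_r$. From now on, $C$ denotes an absolute constant which may change from line to line.

We need two classical families of Hadamard matrices, of every order that is a power of two. Let $H_1=S_1=(1)$ and
$$H_{2r}=\begin{pmatrix}H_r&H_r\\H_r&-H_r\end{pmatrix},\qquad
S_{2r}=\begin{pmatrix}S_r&S_r\\-S_r\tr&S_r\tr\end{pmatrix}.$$
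By induction,
\begin{equation}\label{skew}
H_rH_r\tr=S_rS_r\tr=rI\,,\qquad S_r+S_r\tr=2I\,.
\end{equation}
Hence $S_r-I$ has zero diagonal, has entries $\pm1$ off the diagonal, and has orthogonal rows.

Placing sign matrices side by side shows that the sum of a $k$-realizable and a $k'$-realizable matrix is $(k+k')$-realizable. When $m$ is a power of two, the zero matrix of order $m$ is $m$-realizable, by $H_m$.

We pass from signs to graphs by double covers, as in \cite{BL}. Let $B$ be a hollow matrix with entries in $\{0,\pm1\}$, and let $|B|$ be the matrix of their absolute values. The graph $\Gamma(B)$ has vertices $(v,\epsilon)$, where $v$ is an index of $B$ and $\epsilon=\pm1$. We join $(u,\epsilon)$ to $(v,\epsilon')$ when $B_{uv}=\epsilon\epsilon'$. The adjacency operator acts as $|B|$ on functions even in $\epsilon$, and as $B$ on odd ones. Therefore
\begin{equation}\label{cover}
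\operatorname{spec}\Gamma(B)=\operatorname{spec}|B|\ \cup\ \operatorname{spec}B\,,
\end{equation}
with multiplicities.

Finally we need a standard type of estimate for random Gram matrices. We include the proof, since the coordinates of our rows will not be independent.

\begin{lem}\label{noise}
Let $k\ge b$, and let $W$ be a random $b\times k$ matrix with independent rows $W_v$ such that
$$|W_v|^2\le4k\,,\qquad \E\,e^{\langle x,W_v\rangle}\le e^{|x|^2}\quad\mbox{for all }x\in\R^k\,.$$
Then with probability at least $1/2$,
$$\|\off(WW\tr)\|\le200\sqrt{bk}\,,\qquad \|W\|\le15\sqrt k\,.$$
\end{lem}

\begin{proof}
Fix a unit vector $x\in\R^b$, and put $\lambda=100\sqrt{bk}\le100k$. Let
$$U_v=\sum_{u\le v}x_uW_u\,,\qquad Q_v=|U_v|^2-\sum_{u\le v}x_u^2|W_u|^2\,.$$
Then $Q_b=x\tr\off(WW\tr)x$ and $Q_v-Q_{v-1}=2x_v\langle W_v,U_{v-1}\rangle$. Let $\tau$ be the first $v$ with $|Q_v|\ge\lambda$, or $\tau=b$ if there is none. For $v\le\tau$ we have $|U_{v-1}|^2\le4k+\lambda\le104k$. Conditioning on one row at a time, we get $\E\,e^{\theta Q_\tau}\le e^{416k\theta^2}$ for all real $\theta$. Hence
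$$\Prob\{|Q_b|\ge\lambda\}\le\Prob\{|Q_\tau|\ge\lambda\}\le2e^{-\lambda^2/(1664k)}\le2e^{-6b}\,.$$
The unit sphere of $\R^b$ has a $\frac14$-net with at most $9^b$ points, and the norm of a symmetric matrix is at most twice the largest absolute value of its quadratic form on such a net \cite[Lemmas 5.2 and 5.4]{Ve}. Since $2\cdot9^be^{-6b}<1/2$, the first bound follows. It implies $\|W\|^2\le4k+200k$, which gives the second.
\end{proof}

By Hoeffding's lemma, the hypotheses hold if all entries of $W$ are independent, have mean zero, and each takes values in an interval of length at most $2$.

\section{Prescribing an off-diagonal block}\label{s-block}

Throughout this section, $L\ge1$ is an integer and $b=2^j$ with $0\le j<L$. The main step in the proof of Theorem \ref{realize} is the following statement about matrices of order $2b$.

\begin{prop}\label{block}
Let $K\ge1$, and let $R$ be a $b\times b$ integer matrix with $\|R\|\le Kb$. Let $T\ge8K\sqrt L$ be an even integer. Then there is a hollow integer matrix $N$ with
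\begin{equation}\label{Nbound}
\|N\|\le Cb\left(\frac{K^2}T+\sqrt T+L\right)
\end{equation}
such that
$$4\begin{pmatrix}0&R\tr\\R&N\end{pmatrix}\quad\mbox{is }\ 2b(T+4j)\mbox{-realizable.}$$
\end{prop}

For large $K$ and a suitable $T$, the error $N$ is much smaller than the bound $Kb$ allowed for $R$. We first expand $R$ with small integer coefficients, and then write these coefficients as sums of signs.

\subsection{Expansion in Hadamard digits}
For a diagonal matrix $\Delta$ of order $b$ with diagonal entries $\pm1$, put
$$D_t=\Delta\,(I_{b/2^t}\otimes H_{2^t})\,,\qquad 0\le t\le j\,.$$

\begin{lem}\label{digits}
Let $R$ be as in Proposition \ref{block}. There is a choice of $\Delta$, and there are integer matrices $Y_0,\dots,Y_j$ of order $b$, such that
\begin{equation}\label{expand}
R=\sum_{t=0}^jY_tD_t\tr
\end{equation}
and
$$\begin{array}{lll}
\|Y_j\|_{\max}\le4K\sqrt L\,,\quad&\|Y_j\|\le CK\sqrt b\,,\\[4pt]
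\|Y_t\|_{\max}\le2\,,&\|Y_t\|\le C\sqrt b\qquad&\mbox{for }t<j\,.
\end{array}$$
\end{lem}

\begin{proof}
Put $X_j=b^{-1}RD_j$. Then $X_jD_j\tr=R$ and $\|X_j\|\le K\sqrt b$. Choose the signs in $\Delta$ independently and uniformly. Each row of $R$ has length at most $Kb$. So by Hoeffding's inequality, a given entry of $X_j$ exceeds $3K\sqrt L$ in absolute value with probability at most $2e^{-9L/2}$. Since $2b^2e^{-9L/2}<1$, we can fix $\Delta$ with $\|X_j\|_{\max}\le3K\sqrt L$.

For $t\ge1$ we have
$$D_t=D_{t-1}B_t\,,\qquad B_t=I_{b/2^t}\otimes H_2\otimes I_{2^{t-1}}\,.$$
The matrix $B_t$ has norm $\sqrt2$, and each of its rows has exactly two nonzero entries, equal to $\pm1$.

Suppose that $X_t$ has been defined, with $t\ge1$. Round each of its entries independently to one of the two neighboring integers, so that the error has mean zero. By Lemma \ref{noise}, some outcome $Y_t$ satisfies
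$$\|X_t-Y_t\|_{\max}<1\,,\qquad \|X_t-Y_t\|\le15\sqrt b\,.$$
Put $X_{t-1}=(X_t-Y_t)B_t\tr$. Then
$$X_tD_t\tr=Y_tD_t\tr+X_{t-1}D_{t-1}\tr\,,\qquad \|X_{t-1}\|_{\max}<2\,,\qquad \|X_{t-1}\|\le22\sqrt b\,.$$
At the end $D_0=\Delta$, so $X_0\Delta=R-\sum_{t\ge1}Y_tD_t\tr$ is an integer matrix. We take $Y_0=X_0$. The identity \eqref{expand} and the stated bounds follow.
\end{proof}

\subsection{Encoding the digits by signs}

\begin{lem}\label{encode}
Let $T\ge2$ be even, and let $Y$ be a $b\times b$ integer matrix with $2\|Y\|_{\max}\le T$. Then there are $b\times b$ sign matrices $Z_1,\dots,Z_T$ such that
$$\sum_{a=1}^TZ_a=2Y\,,\qquad
\Big\|\off\sum_{a=1}^TZ_aZ_a\tr\Big\|\le\frac{4\|Y\|^2}T+200\,b\sqrt T\,.$$
\end{lem}

\begin{proof}
Independently for each position $(v,c)$, choose the sequence $\big((Z_a)_{vc}\big)_{a\le T}$ uniformly among the sign sequences with sum $2Y_{vc}$. Put $W_a=Z_a-2Y/T$, and let $W=(W_1,\dots,W_T)$, a $b\times bT$ matrix. Since $\sum W_a=0$,
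$$\sum_aZ_aZ_a\tr=\frac4T\,YY\tr+WW\tr\,.$$
It suffices to check that Lemma \ref{noise} applies to $W$ with $k=bT$.

The rows of $W$ are independent, and its entries lie in $[-2,2]$. Fix $(v,c)$, and let $w\in\R^T$ have the coordinates $w_a=(W_a)_{vc}$. This vector is a uniformly random permutation of a fixed vector, so its coordinates are negatively associated \cite{JP}. This implies that $\E\prod_af_a(w_a)\le\prod_a\E f_a(w_a)$ for nonnegative functions $f_a$ which are all nondecreasing or all nonincreasing. By Hoeffding's lemma, it follows that $\E\,e^{\langle x,w\rangle}\le e^{|x|^2/2}$ whenever the coordinates of $x$ have a common sign. For a general $x$, write $x=x_+-x_-$ in terms of its positive and negative parts. The Cauchy--Schwarz inequality gives
$$\E\,e^{\langle x,w\rangle}\le\big(\E\,e^{2\langle x_+,w\rangle}\big)^{1/2}\big(\E\,e^{-2\langle x_-,w\rangle}\big)^{1/2}\le e^{|x|^2}\,.$$
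Multiplying over the independent positions $c$ gives the required bound for the $v$-th row of $W$.
\end{proof}

We now prove Proposition \ref{block}. Take the expansion \eqref{expand}, and put $T_j=T$ and $T_t=4$ for $t<j$. Lemma \ref{encode} gives sign matrices $Z_{t,a}$, for $1\le a\le T_t$, with $\sum_aZ_{t,a}=2Y_t$. By \eqref{skew}, the matrices
$$D_t^+=\Delta\,(S_{b/2^t}\otimes H_{2^t})\,,\qquad D_t^-=\Delta\,(S_{b/2^t}\tr\otimes H_{2^t})$$
are Hadamard matrices with $D_t^++D_t^-=2D_t$. Let $X$ be the sign matrix obtained by placing side by side all the blocks
$$\begin{pmatrix}D_t^+&D_t^-\\Z_{t,a}&Z_{t,a}\end{pmatrix},\qquad 0\le t\le j\,,\quad 1\le a\le T_t\,.$$
It has $2b$ rows and $2b(T+4j)$ columns.

The first $b$ rows of $X$ are orthogonal. The lower left block of $XX\tr$ is
$$\sum_{t,a}Z_{t,a}(D_t^++D_t^-)\tr=4\sum_tY_tD_t\tr=4R\,.$$
The lower right block of $\off(XX\tr)$ is $4N$, where
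$$N=\frac12\sum_t\off\sum_aZ_{t,a}Z_{t,a}\tr\,.$$
An inner product of two sign vectors of even length is even. Each $T_t$ is even, so $N$ is an integer matrix. By Lemmas \ref{digits} and \ref{encode}, the term $t=j$ has norm at most $Cb(K^2/T+\sqrt T)$, and each of the other $j$ terms has norm at most $Cb$. This gives \eqref{Nbound} and proves the proposition.\qed

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{realize}}
The next lemma realizes many diagonal blocks at once. It also multiplies them by a factor $h$, at a cost which does not depend on $h$.

\begin{lem}\label{share}
Let $r,q,h$ be powers of two with $h\le q$, and let $k$ be a multiple of $r$. Suppose that the $r\times r$ matrices $E_1,\dots,E_q$ are $k$-realizable. Then the block diagonal matrix $2h\diag(E_1,\dots,E_q)$ is $2qk$-realizable.
\end{lem}

\begin{proof}
Let $X_g$ realize $E_g$, and let $M$ be an $r\times k$ partial Hadamard matrix, for instance $k/r$ copies of $H_r$. Consider the $q\times q$ matrices
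$$U=I_{q/h}\otimes H_h\,,\qquad V=(S_{q/h}-I)\otimes H_h\,.$$
They have complementary supports, and their nonzero entries are $\pm1$. Moreover $UU\tr=hI$ and $VV\tr=(q-h)I$.

Let $D$ be the block matrix whose $(g,c)$ block is $U_{gc}X_g$, and let $F=V\otimes M$. Then $D+F$ and $D-F$ are $qr\times qk$ sign matrices. We have
$$DD\tr=h\diag(X_1X_1\tr,\dots,X_qX_q\tr)\,,\qquad FF\tr=(q-h)kI\,.$$
So $X=(D+F,\,D-F)$ satisfies
$$XX\tr=2DD\tr+2FF\tr=2qk\,I+2h\diag(E_1,\dots,E_q)\,.\qedhere$$
\end{proof}

Now let $m=2^L$, and let $E$ be as in the theorem. Put
$$K=A^3L^3\,,\qquad T=A^4L^4\,,$$
where $A\ge8$ is an even integer, an absolute constant to be chosen below. Then
\begin{equation}\label{params}
T\ge8K\sqrt L\,,\qquad K^2/T=\sqrt T=A^2L^2\,.
\end{equation}
We construct hollow matrices $E_L=E,\ E_{L-1},\dots,E_0$, with entries divisible by $8$, such that:
\begin{enumerate}
\item[(a)] $E_j$ is block diagonal, with blocks of order $2^j$;
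\item[(b)] $\|E_j\|\le Km\,\big(1-\frac j{2L}\big)$;
\item[(c)] for $j<L$, the matrix $E_{j+1}-E_j$ is $k_j$-realizable, where $k_j$ is a multiple of $m$ and $k_j\le CA^4mL^4$.
\end{enumerate}
Conditions (a) and (b) hold for $j=L$, because $\|E\|\le mL^3\le Km/2$.

Suppose that $E_{j+1}$ has been constructed. Put $b=2^j$ and $q=m/(2b)=2^\sigma$. The matrix $E_{j+1}$ has $q$ diagonal blocks of order $2b$. Let $8R_g$ be the lower left $b\times b$ corner of the $g$-th block, so that $\|8R_g\|\le Km$. Expand its entries in binary:
\begin{equation}\label{binary}
R_g=\sum_{s=0}^{\sigma}2^sR_{g,s}\,,
\end{equation}
where $R_{g,s}$ has entries in $\{0,1\}$ for $s<\sigma$, and $R_{g,\sigma}$ is the entrywise integer part of $R_g/q$. Then
$$\|R_{g,s}\|\le b\quad\mbox{for }s<\sigma\,,\qquad \|R_{g,\sigma}\|\le\frac{Km}{8q}+b\le Kb\,.$$

Apply Proposition \ref{block} to $R_{g,\sigma}$ with the parameters $(K,T)$, and to $R_{g,s}$ for $s<\sigma$ with the parameters $(1,8L)$. By \eqref{params}, we obtain hollow integer matrices $N_{g,s}$ with
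\begin{equation}\label{errors}
\|N_{g,s}\|\le CA^2L^2\,b\,,\qquad 0\le s\le\sigma\,.
\end{equation}
By Lemma \ref{share} with $r=2b$ and $h=2^s$, the matrix
$$F_s=8\cdot2^s\,\diag_g\begin{pmatrix}0&R_{g,s}\tr\\R_{g,s}&N_{g,s}\end{pmatrix}$$
is realizable. It uses $2m(T+4j)$ columns if $s=\sigma$, and $2m(8L+4j)$ columns otherwise. Put
$$E_j=E_{j+1}-\sum_{s=0}^\sigma F_s\,.$$
This matrix is hollow, its entries are divisible by $8$, and (c) holds since $\sigma<L$. By \eqref{binary} the corners $8R_g$ have been cancelled, so (a) holds.

Each diagonal block of $E_j$ is a principal submatrix of $E_{j+1}$, from which $8\sum_s2^sN_{g,s}$ may have been subtracted. Since $\sum_s2^s<2q=m/b$, the estimate \eqref{errors} gives
$$\|E_j\|\le\|E_{j+1}\|+C_1A^2L^2\,m\,,$$
where $C_1$ is an absolute constant independent of $A$. We choose $A\ge2C_1$. Then the last term is at most $Km/(2L)$, and (b) follows.

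The matrix $E_0$ is both hollow and diagonal, so $E_0=0$. Thus $E=\sum_j(E_{j+1}-E_j)$ is realizable with $\sum k_j\le C_0mL^5$ columns, and this number is a multiple of $m$. Appending copies of $H_m$ gives every larger multiple of $m$.\qed

\subsection{Completion of the proofs}

\subsubsection{Proof of Corollary \ref{hadamard}}
Let $L=\log m$. Let $k_1$ be the least multiple of $8m$ with $k_1\ge C_0mL^5$, and put $C_2=C_0+22$ and $c_0=10^{-6}$. Assume first that
\begin{equation}\label{range}
C_2mL^5\le k\le c_0mL^6\,.
\end{equation}
Then $k_0=(k-k_1)/8$ is an integer and $k_0\ge m$. By Lemma \ref{noise}, at least half of all $m\times k_0$ sign matrices $X$ satisfy
$$\|\off(XX\tr)\|\le200\sqrt{mk_0}\le\tfrac18\,mL^3\,.$$
The matrix $\off(XX\tr)$ has at most $2^{3m^2/2}$ possible residues modulo $8$. So there is a family of at least $2^{mk_0-1-3m^2/2}$ such matrices with a common residue.

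Take any eight members $X_1,\dots,X_8$ of this family, in order and with repetitions allowed. The matrix $E=-\sum_i\off(X_iX_i\tr)$ has entries divisible by $8$ and norm at most $mL^3$. By Theorem \ref{realize}, it is realized by an $m\times k_1$ sign matrix $X'$. Then $(X_1,\dots,X_8,X')$ is an $m\times k$ partial Hadamard matrix. Different choices give different matrices, so
\begin{equation}\label{lower}
\log P(m,k)\ge m(k-k_1)-8-12m^2\ge mk\left(1-\frac{C_2mL^5}k\right).
\end{equation}

We prove the corollary with $C=2C_2/c_0$. If the right side there is positive, then $k>CmL^5$ and $L>C$. When $k\le c_0mL^6$, we apply \eqref{lower}. Otherwise, let $k'$ be the largest power of two not exceeding $c_0mL^6$. It satisfies \eqref{range}, and $C_2mL^5/k'\le C/L$. Placing matrices side by side gives $P(m,k)\ge P(m,k')^{k/k'}$, and we apply \eqref{lower} to $k'$.\qed

\subsubsection{Proof of Theorem \ref{count} and Corollary \ref{laplace}}\label{s-count}
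Suppose first that $n$ is a large power of $4$, and put $k=n/4$. Let $m$ be the largest power of $4$ with $4Cm\log^5k\le k$, where $C$ is the constant of Corollary \ref{hadamard}. Then $m$ is of order $n/\log^5n$, and $P(m,k)\ge2^{mk/2}$.

Given an $m\times k$ partial Hadamard matrix $X$, repeat each of its rows $k/m$ times. This gives the square sign matrix $\widetilde X=X\otimes\one_{k/m}$. Its nonzero singular values are all equal to the integer $k/\sqrt m$, and there are $m$ of them. Put
$$B=\begin{pmatrix}0&\widetilde X\\ \widetilde X\tr&0\end{pmatrix}.$$
The graph $\Gamma(B)$ has $n$ vertices and is bipartite and $k$-regular. Since $|B|$ is the adjacency matrix of $K_{k,k}$, formula \eqref{cover} shows that the eigenvalues of $\Gamma(B)$ are
$$\pm k\ \ \mbox{(simple)}\,,\qquad \pm k/\sqrt m\ \ \mbox{(multiplicity $m$)}\,,\qquad 0\,.$$
It is therefore integral. It is connected, because its degree is a simple eigenvalue.

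The labelled graph $\Gamma(B)$ determines $X$. Hence we obtain at least $2^{mk/2}/n!$ isomorphism classes, and this is at least $2^{cn^2/\log^5n}$ for a suitable $c>0$.

For general $n$, use the largest power of $4$ not exceeding $n$, add isolated vertices, and decrease $c$. This proves Theorem \ref{count}. Every component of these graphs is regular and integral. So their Laplacian and signless Laplacian spectra are integral as well, which proves Corollary \ref{laplace}.\qed

\subsubsection{Proof of Theorem \ref{universal}}
Let $m$ be a power of $4$ with $n\le m\le4n$. We first enlarge $G$ to a graph on $m+1$ vertices, deciding each new pair at random. The signed adjacency matrix of the larger graph is $A=(A_G\oplus0)+W+W\tr$, where $W$ is triangular, with independent signs at the new pairs and zeros elsewhere. By Lemma \ref{noise}, we can choose $W$ so that
$$\|A\|\le\sqrt n\log n+30\sqrt{m+1}\le2\sqrt m\,\log m\,,$$
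provided that $n$ is large. The diagonal entries of $A^2$ equal $m$.

Pad the hollow matrix $-8\off(A^2)$ with zeros to order $2m$. Its norm is at most $32m\log^2m$, so Theorem \ref{realize} applies to it for large $n$. We use
$$k=2m(\ell^2-4)$$
columns, where $\ell$ is the least positive integer for which the theorem allows this value. Then $k=O(m\log^5m)$. Keeping the first $m+1$ rows, we get an $(m+1)\times k$ sign matrix $X$ with $XX\tr=kI-8(A^2-mI)$. Equivalently,
\begin{equation}\label{pyth}
16A^2+2XX\tr=4m\ell^2\,I\,.
\end{equation}

Put $A'=A\otimes\J_{16}$ and $X'=X\otimes\one_{16}$, and let
$$B=\begin{pmatrix}A'&0&X'\\0&-A'&X'\\X'^{\top}&X'^{\top}&0\end{pmatrix}.$$
This is a hollow matrix with entries in $\{0,\pm1\}$. The orthogonal change of variables $(x,y)\mapsto(x+y,\,x-y)/\sqrt2$ in the first two blocks turns it into
$$\begin{pmatrix}0&A'&\sqrt2X'\\A'&0&0\\ \sqrt2X'^{\top}&0&0\end{pmatrix}.$$
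So the nonzero eigenvalues of $B$ are the nonzero singular values of $(A',\sqrt2X')$ and their negatives. By \eqref{pyth},
$$A'^2+2X'X'^{\top}=4m\ell^2\,I\otimes\J_{16}\,.$$
Hence the eigenvalues of $B$ belong to $\{0,\pm8\ell\sqrt m\}$, and they are integers.

The graph $\Gamma(B)$ contains $G$ as an induced subgraph. Indeed, take one of the $16$ indices of the first block for each vertex of $G$, all with $\epsilon=+1$. It remains to correct the eigenvalues that come from $|B|$.

Let $p=32(m+1)$. Let $V_1$ be the set of the $2p$ vertices of $\Gamma(B)$ over the first two blocks, and let $V_2$ be the set of the other $2k$ vertices. Form a graph $\Gamma$ by adding a set $V_3$ of $c$ new vertices, each joined to all of $V_1$ and to nothing else. For $c\ge1$, this graph is connected and still contains $G$ as an induced subgraph.

The partition $V_1,V_2,V_3$ is equitable, with quotient matrix
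$$\begin{pmatrix}16m&k&c\\p&0&0\\2p&0&0\end{pmatrix}.$$
The eigenvalues of this matrix are $0$ and the roots of
\begin{equation}\label{quad}
z^2-16m\,z-p\,(k+2c)=0\,.
\end{equation}
The remaining eigenvalues of $\Gamma$ come from functions with sum zero on each $V_i$, and the new edges act trivially on these. Such a function is a sum of three parts: one supported on $V_3$, one odd in $\epsilon$, and one even in $\epsilon$. The first part lies in the kernel. On the odd part the adjacency operator acts as $B$. On the even part it acts as $|A'|\oplus|A'|\oplus0$. Since $|A'|=(\J_{m+1}-I)\otimes\J_{16}$, the eigenvalues arising there belong to $\{16m,-16,0\}$.

Finally, let $y$ be the least positive even integer with $y(py-16m)>k$, and define $c$ by
$$k+2c=y(py-16m)\,.$$
Since $k$ and $y$ are even, $c$ is a positive integer. We have $y=O(\log^{5/2}m)$, so $c=O(m\log^5m)$. The roots of \eqref{quad} are now $py$ and $16m-py$. Thus every eigenvalue of $\Gamma$ is one of the seven integers
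$$0\,,\quad\pm8\ell\sqrt m\,,\quad-16\,,\quad16m\,,\quad py\,,\quad16m-py\,,$$
and $\Gamma$ has $2p+2k+c=O(n\log^5n)$ vertices.\qed

\end{document}
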